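\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\MM}{\mathscr{M}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[Figiel's $T(1)$ theorem]{Figiel's $T(1)$ theorem from differences of averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Figiel's $T(1)$ theorem for cancellative singular integrals in UMD spaces, with the sharp quadratic dependence on the UMD constant. The operator is dominated by positive sums of differences of averages, and these are bounded by using one elementary martingale transform twice. No Haar expansion, representation theorem or decomposition into good and bad cubes is needed. For symmetric kernels a single transform suffices, which extends the linear bound of Pott and Stoica to all dimensions and all H\"older exponents.
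\end{abstract}

\section{Introduction}

After Burkholder \cite{Burkholder} and Bourgain \cite{Bourgain} had carried singular integrals of convolution type to functions with values in a UMD space, Figiel \cite{Figiel90} did the same for the $T(1)$ theorem. He expanded the operator in Haar functions and bounded two families of shifts by a delicate sorting of the dyadic cubes \cite{Figiel88}. Hyt\"onen \cite{Hyt} shortened this sorting with the random dyadic systems and good cubes of Nazarov, Treil and Volberg \cite{NTV}. Later developments include a proof by the dyadic representation theorem and decoupling \cite{HH}, a lighter notion of goodness \cite{GH}, and the systematic account in \cite[Chapter 12]{HNVW}. These dyadic proofs write the operator exactly as a sum, or an average of sums, of model operators, and every one of them must then be estimated.

The present argument gives up the exact formula at the outset. It dominates the operator by sums of nonnegative terms which make no reference to a dyadic system. For such a sum it is enough to treat one convenient family of cubes of positive density, because the translates of that family cover everything evenly. We may therefore choose the family so that the martingale structure is evident. This leads to the following result, which is the main theorem of \cite{Hyt}.

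\begin{theorem}[Figiel \cite{Figiel90}, Hyt\"onen \cite{Hyt}]\label{thm:main}
Suppose that $1<p<\infty$ and that the Banach space $X$ has the UMD property, with constant $\beta_{p,X}$ in $L^p$. If a Calder\'on--Zygmund operator $T$ on $\R^n$ has a standard kernel, obeys $\abs{\pair{1_I}{T1_I}}\leq C_0\abs{I}$ on all cubes $I$, and has $T(1)=T^*(1)=0$, then it has a bounded extension to $L^p(\R^n;X)$ with
\begin{equation*}
  \Norm{T}{\mathscr{L}(L^p(\R^n;X))}\leq C\beta_{p,X}^2.
\end{equation*}
The constant $C$ is determined by $n$, $C_0$ and the constants of the kernel.
\end{theorem}

The exponent $2$ cannot be lowered, even for the Hilbert transform, as Lorist and van Neerven \cite{LvN} have recently shown. For symmetric kernels, on the other hand, Pott and Stoica \cite{PS} obtained the bound $C\beta_{p,X}$ by a Bellman function argument, provided that $n=1$ and the H\"older exponent exceeds $1/2$. Our proof removes both restrictions in a few additional lines (Theorem~\ref{thm:sym}). We have not found this extension in the literature.

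Several ingredients below are old. The telescoping over scales, the separation of the scales into logarithmically many classes, and the pairing of a cube with its translate come from Figiel \cite{Figiel88,Figiel90}. Averaging over grids comes from \cite{NTV} and was brought to this problem in \cite{Hyt}. Our marked cubes are relatives of the $k$-good cubes of Grau de la Herr\'an and Hyt\"onen \cite{GH}, who also work with finitely many translations. Sums of absolute values of paired differences, in a fixed grid, appear in \cite{PS}.

What is new is the reduction to the single inequality \eqref{eq:key} and its proof. A maximal packing replaces both the good cubes and their partition into compatible classes. One multiplier estimate, \eqref{eq:mult}, replaces the separate treatments of Figiel's two kinds of shifts. The only fact about $X$ that we use is the definition of UMD, and the proof is complete at the end of Section~\ref{sec:martingale}.

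\section{Differences of averages; translated grids}\label{sec:setup}

Cubes are half-open and parallel to the axes, and a \emph{step function} is a finite linear combination of indicators of standard dyadic cubes. All we need of $T$ is a bilinear form $\pair{\psi}{T\phi}$ on scalar step functions, extended by linearity to vector-valued ones. No a priori boundedness is assumed. For disjoint cubes we have $\pair{1_J}{T1_I}=\int_J\int_I K(x,y)\ud y\ud x$, where $\abs{K(x,y)}\leq C_1\abs{x-y}^{-n}$ and, for some $\alpha>0$,
\begin{equation}\label{eq:holder}
  \abs{K(x+h,y)-K(x,y)}+\abs{K(x,y+h)-K(x,y)}
  \leq\frac{C_1\abs{h}^\alpha}{\abs{x-y}^{n+\alpha}}
\end{equation}
whenever $\abs{x-y}>2\abs{h}$. The condition $T^*(1)=0$ means that $\pair{1_R}{T\phi}\to0$ as the cubes $R$ increase to $\R^n$, for every step function $\phi$ of integral zero; $T(1)=0$ is the transposed condition. Constants implicit in $\lesssim$ depend only on $n,\alpha,C_0,C_1$.

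Write $\beta:=\beta_{p,X}\geq1$. If $d_1,\ldots,d_M$ are the martingale differences of $F\in L^p(\R^n;X)$ along a sequence of successively finer partitions, then
\begin{equation}\label{eq:umd}
  \BNorm{\sum_i v_id_i}{p}\leq4\beta\Norm{F}{p}\qquad\text{for all scalars }\abs{v_i}\leq1.
\end{equation}
For $v_i=\pm1$ this holds with $2\beta$, by the definition of $\beta$ and $\Norm{\sum_id_i}{p}\leq2\Norm{F}{p}$. The general case follows by convexity and by taking real and imaginary parts of the $v_i$.

Fix step functions $f$ and $g$ with values in $X$ and $X^*$, respectively. We are going to show that
\begin{equation}\label{eq:goal}
  \abs{\pair{g}{Tf}}\lesssim\beta^2\Norm{f}{p}\Norm{g}{p'}.
\end{equation}
This gives the theorem, since such $f$ are dense in $L^p(\R^n;X)$ and such $g$ are norming for it. (If $T$ is given on a larger test class as the limit of its dyadic discretisations, as in \cite{Hyt}, then \eqref{eq:goal} passes to that class, because averaging is contractive.) The hypotheses are invariant under dilation, so we may assume that $f$ and $g$ are constant on the cubes $x+[0,1)^n$, $x\in\Z^n$.

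For $j=0,1,2,\ldots$, let $\QQ_j$ consist of \emph{all} the cubes $x+[0,2^j)^n$ with $x\in\Z^n$. We write $f_I$ for the average of $f$ over $I$, and $I\dot+m:=I+\ell(I)m$, where $\ell(I)$ is the sidelength and $m\in\Z^n$. For $a,b\in\Z^n$, put
\begin{equation*}
  \delta_af(I):=f_{I\dot+a}-f_I,\qquad
  \Lambda(a,b):=\sum_{j\geq0}\sum_{I\in\QQ_j}\abs{\pair{\delta_ag(I)}{\delta_bf(I)}}.
\end{equation*}
The proof consists of two estimates. The first holds in any Banach space:
\begin{equation}\label{eq:dom}
  \abs{\pair{g}{Tf}}\lesssim\sum_{m\in\Z^n}\sum_{u\in\{0,1\}^n}
  \frac{\Lambda(m,u)+\Lambda(u,m)}{(1+\abs{m})^{n+\alpha}}.
\end{equation}
The second does not involve the operator:
\begin{equation}\label{eq:key}
  \Lambda(a,b)\lesssim\log(2+\abs{a}+\abs{b})\,\beta^2\Norm{f}{p}\Norm{g}{p'}.
\end{equation}
Together they clearly imply \eqref{eq:goal}.

In proving both, we take a large integer $N$, choose $z$ uniformly at random from $\{0,\ldots,2^N-1\}^n$, and use the partitions
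\begin{equation*}
  \DD_j:=\{z+2^j(m+[0,1)^n):m\in\Z^n\}\subset\QQ_j,\qquad 0\leq j\leq N,
\end{equation*}
which become coarser as $j$ grows. The only probabilistic fact needed is that $z$ is uniformly distributed modulo $2^j$ for each $j\leq N$. In particular, a given $I\in\QQ_j$ belongs to $\DD_j$ with probability $1/\abs{I}$.

\section{The domination of an operator}\label{sec:dom}

We prove \eqref{eq:dom}. Observe first that
\begin{equation}\label{eq:size}
  \abs{\pair{1_J}{T1_I}}\lesssim\abs{I},\qquad I,J\in\DD_j.
\end{equation}
For $J=I$ this is assumed. For $J\neq I$ and $y\in I$, the size bound on $K$ gives $\int_J\abs{K(x,y)}\ud x\lesssim1+\log(\ell(I)/\dist(y,\partial I))$, which has bounded average over $I$.

Let $\Exp_j$ be the averaging operator of $\DD_j$, and $B_j:=\pair{\Exp_jg}{T\Exp_jf}$. Then $B_0=\pair{g}{Tf}$, while $\abs{B_N}\lesssim2^{-Nn}\Norm{f}{1}\Norm{g}{1}$ by \eqref{eq:size}. For $j<N$ and $I\in\DD_j$, let $\phi_I:=1_I-\Exp_{j+1}1_I$. This function has integral zero and is supported in the parent of $I$. Since $\Exp_{j+1}f=\sum_{I\in\DD_j}f_I\,\Exp_{j+1}1_I$, and likewise for $g$, we have
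\begin{equation}\label{eq:step}
  B_j-B_{j+1}=\sum_{I,J\in\DD_j}\big(c(J,I)+c'(J,I)\big)\pair{g_J}{f_I},
\end{equation}
where $c(J,I):=\pair{1_J}{T\phi_I}$ and $c'(J,I):=\pair{\phi_J}{T\Exp_{j+1}1_I}$.

The matrix $c$ has three properties, in which $L$ is any cube of $\DD_{j+1}$:
\begin{equation}\label{eq:three}
  \abs{c(I\dot+m,I)}\lesssim\frac{\abs{I}}{(1+\abs{m})^{n+\alpha}},\qquad
  \sum_{J\in\DD_j}c(J,I)=0,\qquad
  \sum_{I\subset L}c(J,I)=0.
\end{equation}
For $\abs{m}\leq10\sqrt{n}$, the first follows from \eqref{eq:size}. For larger $m$, use $\int\phi_I=0$ to replace $K(x,y)$ by $K(x,y)-K(x,y_I)$ with a fixed $y_I\in I$, and apply \eqref{eq:holder}. The second property is $T^*(1)=0$, and the third holds because $\sum_{I\subset L}\phi_I=0$. The entry $c'(J,I)$ is the average of $\pair{1_{I'}}{T^*\phi_J}$ over the $2^n$ cubes $I'\in\DD_j$ with the same parent as $I$. As $T^*$ satisfies the same hypotheses as $T$, the transpose of $c'$ also has the properties \eqref{eq:three}.

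Fix $L\in\DD_{j+1}$, and let $L_0$ be its child at the lower corner, so that its children are $L_0\dot+u$, $u\in\{0,1\}^n$. The two vanishing sums in \eqref{eq:three} allow us to subtract $g_{L_0}$ from every $g_J$ and $f_{L_0}$ from every $f_I$:
\begin{equation*}
  \sum_{I\subset L}\sum_{J}c(J,I)\pair{g_J}{f_I}
  =\sum_{u\in\{0,1\}^n}\sum_{m\in\Z^n}c(L_0\dot+m,L_0\dot+u)\pair{\delta_mg(L_0)}{\delta_uf(L_0)}.
\end{equation*}
The same applies to $c'$, with the roles of $f$ and $g$ exchanged. We take absolute values, sum over $L$, and enlarge the sum over the cubes $L_0$ to all of $\DD_j$. This bounds $\abs{B_j-B_{j+1}}$ by a constant times
\begin{equation*}
  \sum_{m,u}\sum_{I\in\DD_j}\abs{I}\,
  \frac{\abs{\pair{\delta_mg(I)}{\delta_uf(I)}}+\abs{\pair{\delta_ug(I)}{\delta_mf(I)}}}{(1+\abs{m})^{n+\alpha}}.
\end{equation*}
Averaging over $z$ turns $\sum_{I\in\DD_j}\abs{I}$ into $\sum_{I\in\QQ_j}$. Summing over $j<N$ and letting $N\to\infty$, we obtain \eqref{eq:dom}.

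\section{Estimating the differences by two martingale transforms}\label{sec:martingale}

We prove \eqref{eq:key}. We may assume that $a,b\neq0$, since otherwise $\Lambda(a,b)=0$. Let $k\geq2$ be the least integer with $\abs{a},\abs{b}\leq2^{k-2}$, and let $G:=\{0,\ldots,2^k-1\}^n$. Choose a maximal set $A$ such that the sets $s+\{0,a,b\}$, $s\in A$, are pairwise disjoint subsets of $G$. If all coordinates of $s\in G$ lie in $[2^{k-2},3\cdot2^{k-2})$, then $s+\{0,a,b\}\subset G$, and so $s\in A+\{0,\pm a,\pm b,\pm(a-b)\}$ by maximality. Hence
\begin{equation}\label{eq:dense}
  7\cdot\#A\geq2^{(k-1)n}.
\end{equation}

Fix a residue $r$ modulo $k$, and consider only the scales $j\equiv r$ with $0\leq j\leq N-k$. The subcubes of side $2^j$ of a cube in $\DD_{j+k}$ are naturally indexed by $s\in G$. Call those with $s\in A$ \emph{marked}. Thus, for marked $I\in\DD_j$,
\begin{equation}\label{eq:geom}
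  \text{the sets }I\cup(I\dot+a)\cup(I\dot+b)\text{ are disjoint, and each lies in a cube of }\DD_{j+k}.
\end{equation}
Let $\MM$ be the finite set of marked cubes, of all these scales, with $\delta_bf(I)\neq0$. For $e\in\{a,b\}$, put $h_I^e:=1_{I\dot+e}-1_I$, so that $\int h_I^eF=\abs{I}\,\delta_eF(I)$ for every function $F$. We claim that
\begin{equation}\label{eq:mult}
  \BNorm{\sum_{I\in\MM}v_I\,\delta_eF(I)\,h_I^e}{p}\leq8\beta\Norm{F}{p},
  \qquad F\in L^p(\R^n;X),\quad\abs{v_I}\leq1.
\end{equation}
Indeed, go through our scales $j$ in decreasing order, and pass from $\DD_{j+k}$ to $\DD_j$ as follows. First move to the partition obtained from $\DD_j$ by merging $I$ with $I\dot+e$ for every $I\in\MM\cap\DD_j$; by \eqref{eq:geom}, this refines $\DD_{j+k}$. Then split the merged pairs, one at a time. At the step which splits $I\cup(I\dot+e)$, the martingale difference of $F$ is $\frac12\delta_eF(I)h_I^e$. So \eqref{eq:mult} is \eqref{eq:umd}, with the multiplier $0$ at all other steps.

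Now choose $\abs{v_I}=1$ so that $v_I\pair{\delta_ag(I)}{\delta_bf(I)}\geq0$, and let
\begin{equation*}
  F:=\sum_{I\in\MM}v_I\,\delta_bf(I)\,h_I^b,\qquad
  H:=\sum_{I\in\MM}v_I\,\delta_bf(I)\,h_I^a.
\end{equation*}
By \eqref{eq:mult}, $\Norm{F}{p}\leq8\beta\Norm{f}{p}$. If $a=b$, then $H=F$. If $a\neq b$, then for $I,J\in\MM$,
\begin{equation*}
  \int h_I^ah_I^b=\abs{I},\qquad\int h_I^ah_J^b=0\quad(I\neq J).
\end{equation*}
The second identity comes from \eqref{eq:geom}: for cubes of equal size the supports are disjoint, and otherwise the function of the larger cube is constant on the support of the other one, whose integral is zero. Hence $\delta_aF(I)=v_I\delta_bf(I)$, which means that $H=\sum_{I\in\MM}\delta_aF(I)h_I^a$. A second use of \eqref{eq:mult} gives $\Norm{H}{p}\leq8\beta\Norm{F}{p}$. In either case,
\begin{equation}\label{eq:marked}
  \sum_{I\text{ marked}}\abs{I}\,\abs{\pair{\delta_ag(I)}{\delta_bf(I)}}
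  =\pair{g}{H}\leq64\beta^2\Norm{f}{p}\Norm{g}{p'}.
\end{equation}

It remains to average over $z$. A cube $I=x+[0,2^j)^n$ of one of our scales is marked exactly when $x-z\in2^jA+2^{j+k}\Z^n$. This has probability $\#A\cdot2^{-(j+k)n}$, which is at least $(7\cdot2^n\abs{I})^{-1}$ by \eqref{eq:dense}. Therefore
\begin{equation*}
  \sum_{\substack{0\leq j\leq N-k\\ j\equiv r}}\sum_{I\in\QQ_j}
  \abs{\pair{\delta_ag(I)}{\delta_bf(I)}}\lesssim\beta^2\Norm{f}{p}\Norm{g}{p'}.
\end{equation*}
Let $N\to\infty$ and add up the $k\lesssim\log(2+\abs{a}+\abs{b})$ residues. This proves \eqref{eq:key}, and with it Theorem~\ref{thm:main}.\qed

\medskip

Since \eqref{eq:key} loses only a logarithm, the argument also reaches the rougher kernels allowed in \cite{Figiel90,Hyt}.

\begin{corollary}[Figiel \cite{Figiel90}]
Theorem~\ref{thm:main} remains true if the right side of \eqref{eq:holder} is replaced by $\abs{x-y}^{-n}\omega(\abs{h}/\abs{x-y})$, where $\omega$ is nondecreasing and
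\begin{equation*}
  \int_0^1\omega(t)\Big(1+\log\frac1t\Big)\frac{\ud t}{t}<\infty.
\end{equation*}
The constant $C$ then depends also on this integral.
\end{corollary}

For $\abs{m}$ beyond a dimensional threshold, the factor $(1+\abs{m})^{-n-\alpha}$ in Section~\ref{sec:dom} becomes $\abs{m}^{-n}\omega(C_n/\abs{m})$, and its product with $\log(2+\abs{m})$ is still summable. Nothing else changes.

\section{The linear bound for symmetric kernels}\label{sec:sym}

The second martingale transform was needed only for $a\neq b$, and under a symmetry assumption this case can be avoided. For $n=1$ and $\alpha>1/2$, the following result is due to Pott and Stoica \cite{PS}.

\begin{theorem}\label{thm:sym}
In the situation of Theorem~\ref{thm:main}, suppose also that $K(x,y)=K(y,x)$. Then
\begin{equation*}
  \Norm{T}{\mathscr{L}(L^p(\R^n;X))}\leq C\beta_{p,X},
\end{equation*}
where $C$ depends on the same quantities as before.
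\end{theorem}

When $a=b$ we have $H=F$, so \eqref{eq:marked} holds with $8\beta$ in place of $64\beta^2$. Thus
\begin{equation}\label{eq:diag}
  \Lambda(m,m)\lesssim\log(2+\abs{m})\,\beta\Norm{f}{p}\Norm{g}{p'}.
\end{equation}
Denoting parents by hats, the matrix in \eqref{eq:step} is
\begin{equation*}
  \sigma(J,I):=c(J,I)+c'(J,I)=\pair{1_J}{T1_I}-4^{-n}\pair{1_{\hat J}}{T1_{\hat I}}.
\end{equation*}
It is symmetric, because $K$ is symmetric and two cubes of one partition are equal or disjoint. It also has the decay in \eqref{eq:three}. Moreover $\sum_J\sigma(J,I)=0$, by the second property in \eqref{eq:three} for $c$ and the third for the transpose of $c'$. By symmetry, $\sum_I\sigma(J,I)=0$ as well. Expanding the pairing below therefore shows that
\begin{equation*}
  B_j-B_{j+1}=-\frac12\sum_{I,J\in\DD_j}\sigma(J,I)\pair{g_J-g_I}{f_J-f_I}.
\end{equation*}
All the sums converge absolutely, as only finitely many $f_I$ are nonzero. We write $J=I\dot+m$, take absolute values, average over $z$ and sum over $j$ as in Section~\ref{sec:dom}. The result is
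\begin{equation*}
  \abs{\pair{g}{Tf}}\lesssim\sum_{m\in\Z^n}\frac{\Lambda(m,m)}{(1+\abs{m})^{n+\alpha}},
\end{equation*}
and \eqref{eq:diag} finishes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Bourgain}
J.~Bourgain, Vector-valued singular integrals and the $H^1$-BMO duality, in \emph{Probability theory and harmonic analysis (Cleveland, Ohio, 1983)}, Dekker, New York, 1986, 1--19.

\bibitem{Burkholder}
D.~L. Burkholder, A geometric condition that implies the existence of certain singular integrals of Banach-space-valued functions, in \emph{Conference on harmonic analysis in honor of Antoni Zygmund (Chicago, 1981)}, Wadsworth, Belmont, 1983, 270--286.

\bibitem{Figiel88}
T.~Figiel, On equivalence of some bases to the Haar system in spaces of vector-valued functions, \emph{Bull. Polish Acad. Sci. Math.} 36 (1988), 119--131.

\bibitem{Figiel90}
T.~Figiel, Singular integral operators: a martingale approach, in \emph{Geometry of Banach spaces (Strobl, 1989)}, London Math. Soc. Lecture Note Ser. 158, Cambridge Univ. Press, 1990, 95--110.

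\bibitem{GH}
A.~Grau de la Herr\'an and T.~Hyt\"onen, Dyadic representation and boundedness of non-homogeneous Calder\'on--Zygmund operators with mild kernel regularity, \emph{Michigan Math. J.} 67 (2018); arXiv:1612.05133.

\bibitem{HH}
T.~S. H\"anninen and T.~P. Hyt\"onen, Operator-valued dyadic shifts and the $T(1)$ theorem, \emph{Monatsh. Math.} 180 (2016); arXiv:1412.0470.

\bibitem{Hyt}
T.~P. Hyt\"onen, Foundations of vector-valued singular integrals revisited---with random dyadic cubes, arXiv:1110.5826 (2011).

\bibitem{HNVW}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces. Vol.~III: Harmonic analysis and spectral theory}, Springer, Cham, 2023.

\bibitem{LvN}
E.~Lorist and J.~van Neerven, The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp, arXiv:2609.10444 (2026).

\bibitem{NTV}
F.~Nazarov, S.~Treil and A.~Volberg, The $Tb$-theorem on non-homogeneous spaces, \emph{Acta Math.} 190 (2003), 151--239.

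\bibitem{PS}
S.~Pott and A.~Stoica, Linear bounds for Calder\'on--Zygmund operators with even kernel on UMD spaces, \emph{J. Funct. Anal.} 266 (2014); arXiv:1310.7864.

\end{thebibliography}

\end{document}
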